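\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

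\begin{document}
\title{Mirror algebras of hypertoric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the mirror algebra and its theta basis for the complement of a boundary divisor in a smooth hypertoric variety, allowing the base of the holomorphic moment map to be any affine log Calabi--Yau variety with a torus. For the divisor of Lau and Zheng we obtain equations and a crepant resolution. Their SYZ mirror corresponds to a subalgebra, which is strictly smaller in general. We determine when the mirror can be a multiplicative hypertoric variety, and we disprove a conjecture of Gammage, McBreen and Webster.
\end{abstract}

\maketitle

\section{Introduction}

According to Strominger--Yau--Zaslow \cite{SYZ}, the mirror of a Calabi--Yau manifold is obtained by dualizing a Lagrangian torus fibration. For the complement of an anticanonical divisor, the coordinates on the mirror are generating functions of holomorphic discs. This was developed by Auroux \cite{Aur}, Chan--Lau--Leung \cite{CLL} and Abouzaid--Auroux--Katzarkov \cite{AAK}.

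There is also an intrinsic construction, which involves no fibration. Gross--Siebert \cite{GS} and Keel--Yu \cite{KY} define a \emph{mirror algebra} from counts of rational curves. It has a basis of theta functions, indexed by all divisors at infinity along which the volume form has a pole, with multiplicities. Argüz \cite{Arg} gave an algorithm for its equations for blow-ups of toric varieties, and carried it out in examples.

Lau and Zheng \cite{LZ} applied the SYZ construction to a smooth hypertoric variety $\fM$ of dimension $2d$, given by vectors $u_1,\dots,u_n\in\Z^d$, and a particular divisor $D^-$. Suppose that $u_1,\dots,u_d$ is a basis, and let $S_k\subset\{1,\dots,d\}$ be the support of $u_k$ in this basis. Put $\bm Z_k=q_kZ^{u_k}$, where $Z\in(\C^\times)^d$ and the $q_k$ are K\"ahler parameters. From $2d$ generating functions they obtained the mirror
\begin{equation}\label{eq:LZ}
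\bm u_j\bm v_j=\prod_{k:\,j\in S_k}(1+\bm Z_k),\qquad j=1,\dots,d,
\end{equation}
and they showed that it is birational to a multiplicative hypertoric variety. This led Gammage, McBreen and Webster to conjecture that every multiplicative hypertoric variety is the complement of a divisor in an additive one \cite[Conjecture 1.7]{GMW}.

In this paper we compute the whole mirror algebra, for a much larger class of divisors, and we settle that conjecture. Section \ref{sec:review} fixes notation for hypertoric varieties. In Section \ref{sec:curves} we count rational curves by lifting them from the base of the holomorphic moment map $\mu:\fM\to\C^d$. In Section \ref{sec:SYZ} we identify the theta functions with counts of discs, and we find the equations of the mirror and a resolution. Section \ref{sec:mult} treats multiplicative hypertoric varieties.

In the first three theorems we assume, as in \cite{LZ}, that the complex hyperplane arrangement $\{f_k=0\}_{k=1}^n$ of $\fM$ is simple.

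\begin{theorem}\label{thm:A}
Let $B\subset\C^d$ be an open subset which is an affine log Calabi--Yau variety with a torus, and let $D=\mu^{-1}(\C^d\setminus B)$. Let $A(B)$ be the mirror algebra of $B$, with theta basis $\{\vartheta_m\}$, and let $h_k(m)$ be the order of the pole of $f_k$ along $m$. For every $q\in(\C^\times)^n$, the mirror algebra of $\fM\setminus D$ is
\[
A_q(\fM\setminus D)=\bigoplus_m\ \C[Z_1^{\pm1},\dots,Z_d^{\pm1}]\cdot\vartheta_m\prod_{k=1}^n(1+\bm Z_k)^{h_k(m)}\ \subset\ A(B)\otimes\C(Z).
\]
Its theta functions are the elements $Z^\xi\,\vartheta_m\prod_k(1+\bm Z_k)^{h_k(m)}$ with $\xi\in\Z^d$.
\end{theorem}

The terms are defined in Section \ref{sec:curves}, where the formula is proved for more general torus fibrations. The divisor $D^-$ is the case where $B$ is the complement of $d$ general translates of the coordinate hyperplanes.

\begin{theorem}\label{thm:B}
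Let $A=A_q(\fM\setminus D^-)$.
\begin{enumerate}
\item Over $\C[Z^{\pm1}]$, the algebra $A$ has generators $\bm u_j$ $(1\le j\le d)$ and $\bm v_J$ $(J\subset\{1,\dots,d\}$, $\bm v_\emptyset=1)$, and defining relations
\[
\bm u_j\bm v_J=\bm v_{J\setminus j}\prod_{S_k\cap J=\{j\}}(1+\bm Z_k)\quad(j\in J),\qquad
\bm v_I\bm v_J=\bm v_{I\cup J}\bm v_{I\cap J}\prod_k(1+\bm Z_k).
\]
The last product runs over those $k$ for which $S_k$ meets $I$ and $J$ but not $I\cap J$.
\item For generic $q$, every generic arrangement of tropical hyperplanes with supports $S_k$ gives a projective crepant resolution $Y\to\Spec A$.
\item The $\bm u_j$ and $\bm v_j=\bm v_{\{j\}}$ generate the coordinate ring $A'$ of \eqref{eq:LZ}. If all $|S_k|=1$, then $A=A'$ is the ring of functions of a multiplicative hypertoric variety. Otherwise $A\not\cong A'$, and neither is isomorphic to the ring of functions of any multiplicative hypertoric variety.
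\end{enumerate}
\end{theorem}

If all $|S_k|=1$, then $\fM$ is a product of surfaces. In every other case, part (3) implies that neither $Y$ nor a multiplicative hypertoric variety has a proper birational morphism to \eqref{eq:LZ}. So the birationality in \cite[Theorem 1.2]{LZ} holds, but the assertions about resolutions in \cite[Sections 4.8, 4.9]{LZ} need to be amended. The wall and chamber structure resolves $\Spec A$ rather than \eqref{eq:LZ}.

One may hope to obtain a multiplicative mirror from another divisor. We call $D=\mu^{-1}(\C^d\setminus B)$ \emph{toric} if $B$ is isomorphic to a torus and meets every hyperplane. We say that $u$ is \emph{graphic} if there is a basis $e_1,\dots,e_d$ such that, with $e_0=0$, each $u_k$ has the form $e_i-e_j$. The $u_k$ are then the edges of a graph $\Gamma$ on $\{0,\dots,d\}$.

\begin{theorem}\label{thm:C}
There is a toric divisor $D$ such that $A_q(\fM\setminus D)$ is the ring of functions of a multiplicative hypertoric variety if and only if $u$ is graphic, with a graph $\Gamma$ such that $\Gamma-0$ is a forest.
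\end{theorem}

The criterion does not depend on $q$. It holds for deformations of $T^*\bP^d$, where $\Gamma$ is a cycle, and it fails for the complete graph on four vertices. Our last theorem concerns the conjecture. A cycle of $\Gamma$ is \emph{balanced} for $\beta\in(\C^\times)^n$ if the product of the $\beta_k^{\pm1}$ around it is $1$.

\begin{theorem}\label{thm:D}
\begin{enumerate}
\item A smooth multiplicative hypertoric variety $\fU_{u,\beta}$ is isomorphic to the complement of a torus-invariant divisor in a smooth additive hypertoric variety if and only if $u$ is graphic, with a graph in which every cycle avoiding $0$ is balanced.
\item There is a smooth multiplicative hypertoric fourfold which is not isomorphic to any Zariski open subset of any smooth additive hypertoric variety. In particular \cite[Conjecture 1.7]{GMW} is false.
\end{enumerate}
\end{theorem}

We end with some related work and open questions. The way we lift curves is the one used for discs in \cite{Aur,AAK,LZ}. The toric variety behind our resolution appears in \cite[Section 11]{AAK}, in the SYZ construction for tropically transverse complete intersections. When $B$ is a torus and the $f_k$ are binomials, the formula of Theorem \ref{thm:A} is the familiar one for abelian Coulomb branches \cite{BFN}, and the varieties are of the cluster type already treated in \cite{KY}. Lekili and Segal \cite{LS} have made categorical conjectures about the torus fibrations considered here.

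All our counts are naive counts, and we prove nothing about Fukaya categories. Homological mirror symmetry has been established for multiplicative hypertoric varieties \cite{GMW}, for local models \cite{Gam}, and in microlocal form for certain conic bundles \cite{FSZ}. We do not prove it for $\fM\setminus D^-$. We also do not know whether the criterion in Theorem \ref{thm:D}(1) remains necessary for divisors that are not invariant. The example in part (2) has special $\beta$.

\section{Review of hypertoric varieties}\label{sec:review}

The material of this section is standard; see \cite{BD,HS,GMW}. We work over $\C$.

\subsection{Torus fibrations}
Let $N$ be a lattice of rank $d$, and let $u_1,\dots,u_n$ be primitive vectors spanning $N$. We always assume that $u$ is \emph{unimodular}: any $d$ independent vectors among them form a basis of $N$. They define an exact sequence of tori
\[
1\longrightarrow K\longrightarrow(\C^\times)^n\overset{\pi}{\longrightarrow}T=N\otimes\C^\times\longrightarrow1 .
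\]
Let $B$ be a smooth connected affine variety, and let $f_1,\dots,f_n$ be nonzero functions on $B$ with zero sets $H_k$. Put
\[
W=\{(b,z,w)\in B\times\C^n\times\C^n\mid z_kw_k=f_k(b),\ k=1,\dots,n\}.
\]
The torus $(\C^\times)^n$ acts with weight $1$ on $z_k$ and weight $-1$ on $w_k$. For a character $\chi$ of $K$, the quotient $X=W/\!/_\chi K$ has an action of $T$ and an invariant map $\mu:X\to B$. It is projective and birational over $\Spec\cO(W)^K$. Multiplying $f_k$ by a unit does not change $X$. We write $\cZ_k=\{z_k=0\}\subset X$ and $y=\pi(z)$.

Away from $\bigcup H_k$ the map $(\mu,y)$ identifies $X$ with the product of the base and $T$. Choose a splitting $T=u_k(\C^\times)\times T'$. Over the complement of $\bigcup_{l\ne k}H_l$ we have
\begin{equation}\label{eq:local}
X\cong\{z'w'=f_k\}\times T',\qquad y=(z',y'),\qquad \cZ_k=\{z'=0\}.
\end{equation}
The ring $\cO(W)$ is free over $\cO(B)$ on the monomials not divisible by any $z_kw_k$. Therefore
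\begin{equation}\label{eq:inv}
\cO(W)^K=\bigoplus_{m\in N^*}\cO(B)\cdot y^m\prod_kf_k^{\max(0,-\langle u_k,m\rangle)}.
\end{equation}

We call $(B,f)$ \emph{transverse} if at each $b\in B$ both $\{df_k\}_{b\in H_k}$ and $\{u_k\}_{b\in H_k}$ are linearly independent. Then $W$ is smooth and $K$ acts freely. So $X=W/K$ is smooth, affine and independent of $\chi$, and $(\mu,y)$ identifies $X\setminus\bigcup\cZ_k$ with $B\times T$.

\subsection{Additive and multiplicative hypertoric varieties}
The \emph{additive} hypertoric variety $\fM_{u,\lambda}$ and the \emph{multiplicative} hypertoric variety $\fU_{u,\beta}$ are the cases
\[
B=\Hom(N,\C),\ \ f_k=\langle u_k,v\rangle-\lambda_k,\qquad\text{and}\qquad B=\Hom(N,\C^\times),\ \ f_k=x^{u_k}-\beta_k .
\]
Here $\beta_k\neq0$, and we suppress $\chi$ from the notation. The complex arrangement of $\fM_{u,\lambda}$ is simple exactly when $(B,f)$ is transverse.

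A \emph{circuit} is a minimal dependent set $S$. It carries a relation $\sum_{k\in S}\epsilon_ku_k=0$ with $\epsilon_k=\pm1$, which is a cocharacter $\epsilon$ of $K$. We call $S$ \emph{degenerate} if $\bigcap_{k\in S}H_k\ne\emptyset$. This means $\sum\epsilon_k\lambda_k=0$ in the additive case and $\prod\beta_k^{\epsilon_k}=1$ in the multiplicative case. The variety is smooth exactly when $\chi(\epsilon)\neq0$ for all degenerate circuits, and then $K$ acts freely on the semistable locus. This is \cite[Theorems 3.2, 3.3]{BD} in the additive case. The multiplicative case is locally analytically the same.

Lift $\chi$ to $(\chi_k)\in\Z^n$ and put $H_{\R,k}=\{s\in N^*_\R\mid\langle u_k,s\rangle+\chi_k=0\}$.

\begin{lemma}\label{lem:fibre}
Let $X$ be a smooth additive or multiplicative hypertoric variety. Let $b\in B$ and $I=\{k\mid b\in H_k\}$.
\begin{enumerate}
\item The arrangement $\{H_{\R,k}\}_{k\in I}$ is simple. The components of $\mu^{-1}(b)$ are the $d$-dimensional toric varieties $X_C$ of its chambers $C$, glued along common faces.
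\item The bundle $\cO(\cZ_k)|_{X_C}$ is $\cO(\pm D_F)$ if $k\in I$ and $C$ has a facet $F$ on $H_{\R,k}$, where $D_F$ is the toric divisor of $F$. Otherwise it is trivial.
\item The stabilizer of a point over $b$ lies in the subtorus generated by the $u_k$, $k\in I$. Each of these $u_k$ fixes some point over $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every circuit in $I$ is degenerate, so the arrangement is simple. The fibre of $W$ over $b$ is a union of copies of $\C^I\times(\C^\times)^{n-|I|}$, one for each choice of $z_k$ or $w_k$ as a coordinate for every $k\in I$. The quotient of such a copy is the toric variety of the polyhedron $\{\pm(\langle u_k,s\rangle+\chi_k)\ge0,\ k\in I\}$. The chosen coordinate is a section of $\cO(\pm\cZ_k)$ which cuts out the divisor of the facet on $H_{\R,k}$, if there is one. For $k\notin I$, the section $z_k$ vanishes nowhere. This gives (1) and (2), and (3) follows from the description of stabilizers in a toric variety.
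\end{proof}

\section{Rational curves and mirror algebras}\label{sec:curves}

\subsection{The Keel--Yu construction}
A smooth affine variety $V$ is \emph{log Calabi--Yau with a torus} if it contains an open torus $\T$ whose invariant volume form extends to a nowhere vanishing form on $V$. An example which is not itself a torus is $\C^2\setminus\{v_1v_2=1\}$. A cocharacter $P$ of $\T$ defines a monomial valuation $\val_P$. The primitive cocharacters correspond to the divisors at infinity along which the volume form has a pole.

Let $P_1,\dots,P_r$ be cocharacters, with $r\ge2$. Write each nonzero $P_j$ as $\ell_j$ times a primitive vector, and put $\ell_j=0$ if $P_j=0$. Choose a simple normal crossing compactification $\bar V$ in which these primitive vectors give components $D_j$ of the boundary $\partial$. Consider maps $\gamma:(\bP^1,p_1,\dots,p_r,s)\to\bar V$ such that $\gamma^*\partial=\sum\ell_jp_j$, and such that $\gamma(p_j)$ lies in the open stratum of $D_j$ whenever $P_j\ne0$. Keel and Yu show that only finitely many curve classes contribute, and that the map recording the marked domain and $\gamma(s)$ is finite \'etale over a dense open subset of $M_{0,r+1}\times V$ \cite[Definition 1.1]{KY}. We denote a general fibre by $\cC_V(P_1,\dots,P_r)$.

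\begin{theorem}[{\cite[Theorem 1.2]{KY}}]\label{thm:KY}
Fix a projective simple normal crossing compactification of $V$, and let $R$ be the monoid ring over $\Z$ of its effective curve classes. The free $R$-module with basis $\{\vartheta_P\}$ has a unique commutative $R$-algebra structure with $\vartheta_0=1$ and
\[
\Tr(\vartheta_{P_1}\cdots\vartheta_{P_r})=\sum_{\gamma\in\cC_V(P_1,\dots,P_r)}z^{[\gamma]}\qquad(r\ge2),
\]
where $\Tr$ is the coefficient of $\vartheta_0$. The pairing $\Tr(ab)$ is non-degenerate.
\end{theorem}

Let $A(V)$ be the $\C$-algebra obtained by setting every $z^{\alpha}$ equal to $1$. If $V=\T$ has cocharacter lattice $M$, then $\cC_V$ has one element when $\sum P_j=0$ and is empty otherwise. So $A(\T)=\C[M]$, and we write $\vartheta_m=U^m$.

The following general position statement is standard (compare \cite[Section 3]{KY}).

\begin{lemma}\label{lem:general}
Fix a proper closed subset of each $D_j$, and of $V$ when $P_j=0$. Fix also a reduced hypersurface in $V$. For a general fibre $\cC_V$, every $\gamma\in\cC_V$ sends $p_j$ outside the $j$-th subset, and meets the hypersurface in $V$ transversally at smooth points.
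\end{lemma}

\begin{proof}
The first order deformations of $\gamma$ with fixed marked domain are the sections of $E=\gamma^*T_{\bar V}(-\log\partial)$. By \'etaleness, $H^0(E)\to E_s$ is bijective. As $E$ is a sum of line bundles, it is trivial. Hence $H^0(E)\to E_\zeta$ is bijective for every $\zeta\in\bP^1$. So over the \'etale locus, evaluation at $p_j$ is a smooth map to $D_j$ (or to $V$), and evaluation on the punctured universal curve is a smooth map to $V$. The lemma follows by counting dimensions and by generic smoothness.
\end{proof}

Near the generic point of $D_j$, the variety $\bar V$ agrees with the toric variety of the ray through $P_j$. So by Lemma \ref{lem:general}, we may describe $\cC_V$ as the set of maps $\gamma:\bP^1\setminus\{p_1,\dots,p_r\}\to V$ with the given value at $s$ such that, in a local coordinate $\zeta$ at $p_j$,
\begin{equation}\label{eq:contact}
\gamma(\zeta)=\zeta^{P_j}\,(c_j+O(\zeta)),\qquad c_j\in G_j .
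\end{equation}
Here $G_j\subset\T$ is any sufficiently small dense open subset invariant under $P_j(\C^\times)$. In particular, a given nonzero rational function $f$ has order $\val_{P_j}(f)$ at $p_j$ along each $\gamma$.

\begin{lemma}\label{lem:nondeg}
If $\Pic V=0$, the pairing $\Tr(ab)$ on $A(V)$ is non-degenerate.
\end{lemma}

\begin{proof}
The boundary components $E_1,\dots,E_l$ of the fixed compactification generate its Picard group. So intersecting with them embeds the curve classes in $\Z^l$. Put $w(P)=(\val_PE_i)_i$. By Lemma \ref{lem:general}, all curves in $\cC_V(P,Q)$ have class $w(P)+w(Q)$. Thus the matrix of the pairing over $R$ is $|\cC_V(P,Q)|\,z^{w(P)}z^{w(Q)}$. By Theorem \ref{thm:KY} its rows are independent over $R$, hence over the fraction field of $\C[\Z^l]$. After rescaling rows and columns, we see that the rows of the matrix $|\cC_V(P,Q)|$ are independent over $\C$.
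\end{proof}

\subsection{Lifting rational curves}
For the rest of this section, $B$ is log Calabi--Yau with a torus $\T$, we have $\Pic B=0$, and $(B,f)$ is transverse. Let $M$ be the cocharacter lattice of $\T$, and let $\Delta_k\subset M_\R^*$ be the Newton polytope of $f_k|_\T$. Put
\begin{equation}\label{eq:h}
h_k(m)=-\val_m(f_k)=-\min_{a\in\Delta_k}\langle a,m\rangle .
\end{equation}

Let $\Omega_B$ be the volume form of $B$. The residue of $\Omega_B\wedge\bigwedge_k(dz_k\wedge dw_k)/\prod_k(z_kw_k-f_k)$ is an invariant nowhere vanishing form on $W$. It equals $\pm\Omega_B\wedge\bigwedge_kd\log z_k$ where all $z_k\neq0$. Contracting with a basis of the Lie algebra of $K$, we get a nowhere vanishing form on $X$ which is invariant on $\T\times T$. So $X$ is log Calabi--Yau with the torus $\T\times T$, whose cocharacter lattice is $M\oplus N$.

We introduce K\"ahler parameters $q\in(\C^\times)^n$ as follows. Specialize $z^\alpha$ to $\prod_kq_k^{\bar\cZ_k\cdot\alpha}$, where $\bar\cZ_k$ is the closure in the fixed compactification. Then divide $\vartheta_P$ by $\prod_kq_k^{\val_P\bar\cZ_k}$. We call the resulting algebra $A_q(X)$. By Lemma \ref{lem:general}, its trace counts each $\gamma\in\cC_X$ with the weight $\prod_kq_k^{a_k}$, where $a_k$ is the number of points of the punctured curve that lie on $\cZ_k$.

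Write $\C[N]=\C[Z^{\pm1}]$ and $T^\vee=\Spec\C[N]$, and put
\[
\bm Z_k=q_kZ^{u_k},\qquad t_k=1+\bm Z_k,\qquad t^{h(m)}=\prod_kt_k^{h_k(m)} .
\]

\begin{prop}\label{prop:count}
Let $P_j=(m_j,\xi_j)\in M\oplus N$. Then
\[
|\cC_B(m_1,\dots,m_r)|\cdot\prod_{j=1}^rZ^{\xi_j}t^{h(m_j)}
\]
is a Laurent polynomial in $Z$, and its constant term is the trace of $\vartheta_{P_1}\cdots\vartheta_{P_r}$ in $A_q(X)$.
\end{prop}

\begin{proof}
Choose the sets $G_j\subset\T\times T$ in \eqref{eq:contact} so small that their projections to $\T$ can serve as the corresponding sets for $B$. Then $\mu$ maps $\cC_X(P_1,\dots,P_r)$ to $\cC_B(m_1,\dots,m_r)$. We count the lifts of a curve $g\in\cC_B$.

The function $f_k\circ g$ is regular away from the $p_j$ and has order $-h_k(m_j)$ at $p_j$. By Lemma \ref{lem:general}, its remaining zeros are simple, and the zero sets $E_k$ for different $k$ are disjoint. Thus $|E_k|=\sum_jh_k(m_j)$. In particular this sum is non-negative whenever $\cC_B\neq\emptyset$, which proves the first assertion.

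A lift of $g$ is determined by a rational map $y:\bP^1\dashrightarrow T$. At each point it has an order in $N$. The order must be $\xi_j$ at $p_j$, and it must be $0$ away from the $p_j$ and the $E_k$. At a point of $E_k$ the product $z'w'$ in \eqref{eq:local} has a simple zero. So the lift is regular there exactly when the order of $y$ is $0$ or $u_k$, and it meets $\cZ_k$ exactly in the second case. Let $F_k\subset E_k$ be the set of points of order $u_k$. A rational map with these orders exists if and only if
\begin{equation}\label{eq:balance}
\sum_j\xi_j+\sum_k|F_k|\,u_k=0,
\end{equation}
and it is then determined by $y(s)$.

Multiplying $y(s)$ by an element of $T$ multiplies the $T$-component of each leading coefficient $c_j$ by the same element. The $\T$-component lies in the projection of $G_j$. Hence for general $y(s)$, all of these finitely many lifts satisfy $c_j\in G_j$ and belong to $\cC_X$.

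The weighted number of lifts of $g$ is therefore the sum of $\prod_kq_k^{|F_k|}$ over all tuples $(F_k)$ satisfying \eqref{eq:balance}. This is the constant term of $Z^{\sum\xi_j}\prod_k(1+\bm Z_k)^{|E_k|}$.
\end{proof}

\subsection{The mirror algebra}

\begin{theorem}\label{thm:general}
The linear map
\[
\Phi:A_q(X)\longrightarrow A(B)\otimes\C(Z),\qquad\vartheta_{(m,\xi)}\longmapsto Z^\xi\,t^{h(m)}\,\vartheta_m
\]
is an injective homomorphism of algebras.
\end{theorem}

\begin{proof}
The map is injective and $\Phi(1)=1$. Extend the trace $\Tr_B$ of $A(B)$ linearly over $\C(Z)$. By Proposition \ref{prop:count}, for $r\geq2$ and $a_1,\dots,a_r\in A_q(X)$, the element $\Tr_B(\Phi a_1\cdots\Phi a_r)$ is a Laurent polynomial with constant term $\Tr(a_1\cdots a_r)$.

Let $a,b\in A_q(X)$ and put $\delta=\Phi(ab)-\Phi(a)\Phi(b)$. Apply the last statement to the pair $(ab,c)$ and to the triple $(a,b,c)$, with $c=\vartheta_{(m,\xi)}$. It shows that $Z^\xi t^{h(m)}\Tr_B(\delta\vartheta_m)$ is a Laurent polynomial with constant term zero. Since $\xi$ is arbitrary, $\Tr_B(\delta\vartheta_m)=0$. Since $m$ is arbitrary, Lemma \ref{lem:nondeg} gives $\delta=0$.
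\end{proof}

Theorem \ref{thm:A} is the case where $B$ is open in $\C^d$ and the $f_k$ are the affine linear functions defining $\fM$.

\section{SYZ mirrors of hypertoric varieties}\label{sec:SYZ}

In this section $B=\T$ is a torus, with coordinates $x$. By Theorem \ref{thm:general}, the mirror algebra depends only on $u$, $q$ and the Newton polytopes. It is
\begin{equation}\label{eq:AD}
A_q(\Delta):=\bigoplus_{m\in M}\C[N]\cdot t^{h(m)}U^m\ \subset\ \C(Z)[M].
\end{equation}

\subsection{Holomorphic discs and wall-crossing}
We first check that the theta functions are generating functions of discs. Let $L_B\subset B$ be an orbit of the compact torus which is disjoint from all $H_k$. Let $a_k\in M^*$ record the winding numbers of $f_k$ on $L_B$. For a smooth map $\rho:L_B\to N_\R$ put
\[
L=\{(x,y)\mid x\in L_B,\ \log|y|=\rho(x)\}\subset X .
\]
A level set of the real moment map over $L_B$ is of this form. It is the model of an SYZ fibre in the chamber labelled by $(a_k)$.

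Consider holomorphic maps $\gamma$ from the punctured closed unit disc to $X$, with boundary on $L$, with order $(m,\xi)$ at $0$, and with $\gamma(1)$ a given general point of $L$. Give $\gamma$ the weight $U^{m'}Z^{\xi'}\prod_kq_k^{\gamma\cdot\cZ_k}$, where $(m',\xi')\in H_1(L)=M\oplus N$ is its boundary class.

\begin{prop}\label{prop:discs}
The sum of the weights is $Z^\xi U^m\prod_k(1+\bm Z_k)^{h_k(m)+\langle a_k,m\rangle}$.
\end{prop}

\begin{proof}
The coordinates of $\zeta^{-m}\mu(\gamma(\zeta))$ are nowhere zero on the disc and have constant modulus on the boundary. So $\mu\circ\gamma=x_0\zeta^m$. As $L_B$ is Zariski dense, Lemma \ref{lem:general} applies to this curve for general $x_0\in L_B$. By the argument principle, $f_k(x_0\zeta^m)$ has a set $E_k$ of $h_k(m)+\langle a_k,m\rangle$ simple zeros in the punctured disc.

As in Proposition \ref{prop:count}, a lift determines subsets $F_k\subset E_k$. Let $b_k$ be the Blaschke product with zero set $F_k$. Then $y=\zeta^\xi\prod_kb_k^{u_k}\exp(\phi)$ with $\phi$ holomorphic, and the boundary condition reads $\operatorname{Re}\phi=\rho(x_0\zeta^m)$. For each choice of the $F_k$ there is exactly one solution $y$ with the given value at $1$. Its boundary class is $(m,\xi+\sum|F_k|u_k)$. Summing over the $F_k$ gives the formula.
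\end{proof}

So in every chamber the count is $\vartheta_{(m,\xi)}$, after the change of variables $U^m\mapsto U^m\prod_kt_k^{\langle a_k,m\rangle}$. These changes of variables are the wall-crossing transformations. For the divisor $D^-$ and $(m,\xi)=(\pm e_j,0)$ we recover, up to constant factors, the functions $\bm u_j,\bm v_j$ of \cite[Section 4.7]{LZ}.

\subsection{Algebras attached to polytopes}
Formulas \eqref{eq:h} and \eqref{eq:AD} define an algebra for any lattice polytopes $\Delta_1,\dots,\Delta_n$. For a prime divisor $\fp\subset T^\vee$ consider the Minkowski sum
\[
\Delta_\fp=\sum_k\ord_\fp(t_k)\,\Delta_k .
\]
These polytopes form a polyhedral divisor in the sense of Altmann and Hausen \cite{AH}. Each $t_k$ is prime, and $t_k,t_l$ define the same divisor only if $u_k=\pm u_l$.

\begin{lemma}\label{lem:poly}
\begin{enumerate}
\item The algebra $A_q(\Delta)$ is normal.
\item Its units modulo $\C^\times$ have rank $d+\operatorname{codim}\sum_k\Delta_k$. If $\sum_k\Delta_k$ has full dimension, they are the monomials $Z^\xi$.
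\item Let $\phi:A_q(\Delta)\to A_{q'}(\Delta')$ be an isomorphism, possibly with different $u$, where both sums have full dimension. Then $\phi$ identifies the two tori $T^\vee$, and $\phi(U^m)=c_mU^{\psi(m)}$ for a lattice isomorphism $\psi$ and rational functions $c_m$ on $T^\vee$. Under these identifications $\Delta'_\fp$ is a translate of $\Delta_\fp$ for every $\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $\sum c_mU^m$ of $\C(Z)[M]$ lies in $A_q(\Delta)$ if and only if $\min_m(\ord_\fp c_m+\langle a,m\rangle)\ge0$ for all $\fp$ and all vertices $a$ of $\Delta_\fp$. Each of these expressions is a valuation, which proves (1).

A unit has the form $cU^m$. There is one in degree $m$ exactly when $h_k(m)+h_k(-m)=0$ for all $k$, that is, when $m$ is constant on every $\Delta_k$. This proves (2).

In (3), the subring $\C[N]$ is generated by the units, so $\phi$ preserves it. After inverting its nonzero elements, $\phi$ becomes an isomorphism of Laurent polynomial rings over a field. So it has the stated form, with $c_m$ multiplicative in $m$. Comparing graded pieces gives
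\[
\ord_\fp t^{h(m)}+\ord_\fp c_m=\ord_\fp t'^{\,h'(\psi(m))}.
\]
Thus the support functions of $\Delta_\fp$ and $\Delta'_\fp$ differ by a linear function.
\end{proof}

\begin{example}\label{ex:mult}
For $\fU_{u,\beta}$, formula \eqref{eq:inv} is the algebra $A_q(\Delta)$ with $M=N^*$, $\Delta_k=[0,u_k]$ and $q_k=-1/\beta_k$. By normality this is $\cO(\fU_{u,\beta})$ for every $\chi$. Each $\Delta_\fp$ is a point or a segment. In the latter case $\fp=\{t_k=0\}$ for some $k$, and the segment is parallel to $u_k$.

The segments $[0,u_k]$ are also the Newton polytopes of $x^{u_k}-\beta_k$. So the mirror algebra of a transverse multiplicative hypertoric variety is the ring of functions of another one with the same $u$, as predicted in \cite{GMW}.
\end{example}

\subsection{The mirror and its resolution}
Let $u_1,\dots,u_d$ be a basis, and let $v_j=\langle u_j,v\rangle$ be the corresponding coordinates on $\C^d$. Choose $c\in\C^d$ on none of the $H_k$. Then $D^-=\mu^{-1}\{\prod_j(v_j-c_j)=0\}$, and $B$ is the torus with coordinates $x_j=v_j-c_j$. Writing $e_j$ for the standard bases of $M=\Z^d$ and of its dual, we have
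\[
\Delta_k=\operatorname{conv}\mathcal A_k,\qquad\mathcal A_k=\{0\}\cup\{e_j\mid j\in S_k\},\qquad h_k(m)=\max\bigl(0,\max_{j\in S_k}(-m_j)\bigr).
\]

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) Let $1_J=\sum_{j\in J}e_j$, and put
\[
\bm u_j=U^{e_j},\qquad\bm v_J=U^{-1_J}\prod_{S_k\cap J\neq\emptyset}t_k .
\]
These are theta functions, and they satisfy the stated relations. The first relation lowers the sum of the $|J|$ over the factors $\bm v_J$ of a monomial. For incomparable $I$ and $J$, the second preserves this sum and raises the sum of the $|J|^2$. So the algebra defined by the relations is spanned over $\C[N]$ by the monomials
\[
\bm u^a\,\bm v_{J_1}\cdots\bm v_{J_r},\qquad\emptyset\neq J_1\subset\dots\subset J_r,\qquad a_j=0\text{ for }j\in J_r .
\]
They correspond bijectively to the vectors $m=a-\sum_i1_{J_i}$ in $M$. Moreover $h_k(m)$ is the number of $i$ for which $J_i$ meets $S_k$. Hence these monomials map to the basis $t^{h(m)}U^m$ of $A$.

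(2) Choose generic integers $\psi_{k,a}$ for $a\in\mathcal A_k$. They define tropical hyperplanes, namely the corner loci of $\min_a(\langle a,\tau\rangle+\psi_{k,a})$. Following \cite[Section 11]{AAK}, consider
\[
\Pi=\{(\tau,\eta)\in M_\R\times\R^n\mid\eta_k+\langle a,\tau\rangle+\psi_{k,a}\ge0\ \text{ for all }k\text{ and }a\in\mathcal A_k\}.
\]
This polyhedron is simple because $\psi$ is generic. Its normal vectors span. Each has one entry $1$ among the $\eta$-coordinates and at most one among the $\tau$-coordinates. So they are the rows of a submatrix of the incidence matrix of a bipartite graph, which is totally unimodular. Hence the toric variety $\mathcal Y$ of $\Pi$ is smooth.

The recession cone of $\Pi$ is $\{\eta_k\ge h_k(\tau)\}$. Its monoid ring is $\mathcal R=\bigoplus_m\C[t_1,\dots,t_n]\,t^{h(m)}U^m$, where the $t_k$ are now independent variables. The map $\mathcal Y\to\Spec\mathcal R$ is projective, and it is an isomorphism where all $t_k\neq0$. Base change along $t_k=1+\bm Z_k$ gives a projective morphism
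\[
Y=\mathcal Y\times_{\C^n}T^\vee\longrightarrow\Spec A .
\]

At a vertex of $\Pi$, let $\sigma_k\subset\mathcal A_k$ index the inequalities which are equalities. Their normals form a basis, so each $\sigma_k$ is nonempty. The corresponding chart of $Y$ is
\begin{equation}\label{eq:chart}
\Bigl\{\prod_{a\in\sigma_k}y_{k,a}=1+\bm Z_k,\quad k=1,\dots,n\Bigr\}\subset\C^{d+n}\times T^\vee .
\end{equation}
It is flat over $T^\vee$. So $Y$ is integral, and birational to $\Spec A$.

At a point of \eqref{eq:chart}, let $I$ be the set of $k$ for which at least two $y_{k,a}$ vanish. By the Jacobian criterion, the point is smooth if the $u_k$, $k\in I$, are independent. Hence $Y$ is smooth as soon as $\prod_k(-q_k)^{\epsilon_k}\ne1$ for every circuit, and this is the genericity we require. The Poincar\'e residue on \eqref{eq:chart} equals $\pm\bigwedge d\log U\wedge\bigwedge d\log Z$. So this form extends to a nowhere vanishing form on $Y$, and the resolution is crepant.

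(3) The coordinate ring of \eqref{eq:LZ} is free over $\C[N]$ on the monomials not divisible by any $\bm u_j\bm v_j$. They map to the independent elements
\[
U^m\prod_kt_k^{\sum_{j\in S_k}\max(0,-m_j)}
\]
of $A$. So $A'=A_q(\square)$, where $\square_k=\sum_{j\in S_k}[0,e_j]$ is a cube. If all $|S_k|=1$, then $\Delta_k=\square_k$ is a translate of $[0,u_k]$, and Example \ref{ex:mult} applies.

Parallel vectors $u_k$ have the same support. So for $\fp=\{t_k=0\}$, the polytope $\Delta_\fp$ is a simplex and $\square_\fp$ is a cube, both of dimension $|S_k|$. For all other $\fp$ they are points. For a multiplicative hypertoric variety only points and segments occur. A simplex of dimension at least two is not a cube, and neither is a segment. If some $|S_k|\ge2$, the three algebras are therefore distinguished by Lemma \ref{lem:poly}(3).
\end{proof}

The charts \eqref{eq:chart} have the form of those glued in \cite[Section 4.8]{LZ}. By normality $\cO(Y)=A$. Likewise, any variety which is proper and birational over \eqref{eq:LZ} has ring of functions $A'$. This justifies the comments after Theorem \ref{thm:B}.

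\begin{example}
For a generic deformation of $T^*\bP^2$ we have $S_1=\{1\}$, $S_2=\{2\}$, $S_3=\{1,2\}$. The mirror is the subvariety of $\C^5\times(\C^\times)^2$ given by
\[
\bm u_1\bm v_1=t_1t_3,\quad\bm u_2\bm v_2=t_2t_3,\quad\bm u_1\bm v_{12}=t_1\bm v_2,\quad\bm u_2\bm v_{12}=t_2\bm v_1,\quad\bm v_1\bm v_2=t_3\bm v_{12}.
\]
The first two equations are \eqref{eq:LZ}. The function $\bm v_{12}$ does not lie in $A'$.
\end{example}

\section{Multiplicative hypertoric varieties}\label{sec:mult}

\subsection{Invariant open subsets}
If $u$ is graphic, its circuits are the cycles of $\Gamma$, and a cycle is balanced exactly when it is degenerate for $\beta$. The terminology and the rank count below come from the theory of gain graphs \cite{Zas}.

\begin{proof}[Proof of Theorem \ref{thm:D}(1)]
Suppose first that every cycle of $\Gamma$ avoiding $0$ is balanced. After rescaling the coordinates $x_i=x^{e_i}$, we have $\beta_k=1$ on all edges of $\Gamma-0$. Then $f_k$ is a unit times $x_i-x_j$, or times $\pm(x_i-\beta_k^{\pm1})$ if the edge contains $0$. These are affine linear functions on $\C^d$ with linear parts $u_k$. A cycle avoiding $0$ is degenerate for both arrangements. A cycle through $0$ is degenerate for either one exactly when the two constants on its edges at $0$ agree. So the additive variety with the same $\chi$ is smooth, and $\fU_{u,\beta}$ is its open subset $\{x_1\cdots x_d\neq0\}$.

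Conversely, let $\fU=\fU_{u,\beta}$ be an invariant open subset of a smooth additive hypertoric variety $\fM'$. We use primes for the data of $\fM'$.

\textbf{Step 1.} We show that the actions of $T'$ and $T$ on $\fU$ agree. The group $T'$ acts on $\cO(\fU)$, which is described in Example \ref{ex:mult}. It is divisible, so it has no nontrivial homomorphism to a finite group, a lattice, or $GL_d(\Z)$. By Lemma \ref{lem:poly}, it therefore acts on $B$ by translations which preserve each $H_k$. Since the $u_k$ span, it acts trivially on $B$. For the same reason it multiplies each $y^m$ by a unit of $\cO(B)$, and this unit is a constant. So $T'$ acts through a homomorphism to $T$. The action is faithful and the dimensions agree, so we may identify $T'=T$.

\textbf{Step 2.} Since $\cO(\fU)^T=\cO(B)$, we can write $\mu'|_\fU=\iota\circ\mu$ for a morphism $\iota:B\to\C^d$. The fibres of $\mu$ and $\mu'$ have dimension $d$, so $\iota$ is quasi-finite. Their general fibres are single orbits, so $\iota$ is birational. By Zariski's main theorem it is an open embedding.

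Apply Lemma \ref{lem:fibre}(3) to both varieties at a general point of $H_k$. It shows that $H_k=B\cap H'_l$ for some $l$ with $u'_l=\pm u_k$. So there is an affine linear function $\ell_k$ on $\C^d$, with linear part $u_k$, whose divisor on $B$ is $H_k$. Consequently
\[
\ell_k=c_k\,(x^{a_k+u_k}-\beta_kx^{a_k})\qquad\text{for some }c_k\in\C^\times,\ a_k\in N .
\]

\textbf{Step 3.} Let $G$ be the graph whose vertices are the points $a_k,\,a_k+u_k$ of $N$, with an edge $k$ joining these two. Characters are linearly independent. A linear functional on their span kills the $\ell_k$ of a connected subgraph exactly when its values at the two ends of each edge have ratio $\beta_k$. So on a connected subgraph with $\nu$ vertices, the $\ell_k$ span a space of dimension $\nu-1$ if all cycles are balanced, and of dimension $\nu$ otherwise. In the first case this space contains no character.

Let $\rho$ be the sum of $\nu-1$ over the components of $G$. Let $b$ be the number of components containing an unbalanced cycle, and let $E$ be the span of all $\ell_k$. Then $\dim E=\rho+b$, and $1\in E$ is possible only if $b\ge1$. Taking linear parts gives $d=\dim E-\dim(E\cap\C)\ge\rho$.

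Choose a base vertex in each component, taking $0\in N$ whenever it is a vertex of that component. The $\rho$ differences between the other vertices and their base vertices generate $N$. As $\rho\le d$, they form a basis. Thus $u$ is graphic, and $\Gamma$ is obtained from $G$ by identifying all base vertices to the vertex $0$.

Finally, a cycle of $\Gamma$ avoiding $0$ is a cycle of $G$ avoiding $0\in N$. Along it, $\sum\epsilon_k\ell_k$ is a constant, and it is also a combination of non-constant characters. So it vanishes. The $\ell_k$ along the cycle are then dependent, and the cycle is balanced.
\end{proof}

For $\beta=1$ the criterion says that $u$ is graphic. For generic $\beta$ it says in addition that $\Gamma-0$ is a forest.

\subsection{Multiplicative mirrors}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that $\Gamma-0$ is a forest. We can translate the coordinates $x_i=\langle e_i,v\rangle$ so that $f_k=x_i-x_j$ on its edges. After adding a general constant to all the $x_i$, each remaining $f_k$ is $\pm x_i$ plus a nonzero constant. Take $B=\{x_1\cdots x_d\neq0\}$. Each $\Delta_k$ is then a translate of $[0,u_k]$, and Example \ref{ex:mult} applies.

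Conversely, let $D$ be toric and suppose that $A_q(\Delta)$ is the ring of functions of a multiplicative hypertoric variety. By Lemma \ref{lem:poly}(2), the sum $\sum_k\Delta_k$ has full dimension. By Lemma \ref{lem:poly}(3) and Example \ref{ex:mult}, there is an isomorphism $M^*\cong N$ under which $\Delta_\fp$ is a point or a segment parallel to $u_k$, for $\fp=\{t_k=0\}$. The same then holds for its summand $\Delta_k$. So $f_k$ is a unit times a polynomial in $x^{u_k}$.

As $H_k$ meets $B$, the function $f_k$ is prime in $\cO(B)$. Hence it is a unit times $x^{u_k}-\beta_k$, and $\fM\setminus D\cong\fU_{u,\beta}$. No circuit is degenerate, because the arrangement of $\fM$ is simple. By Theorem \ref{thm:D}(1), $u$ is graphic and $\Gamma-0$ has no cycle.
\end{proof}

\subsection{A counterexample for arbitrary divisors}
Let $\fU$ be the multiplicative hypertoric fourfold given by a generic $\chi$ and the six curves
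\[
x_1=\pm1,\qquad x_2=\pm1,\qquad x_1x_2=\pm1
\]
in $(\C^\times)^2$. It is smooth. Three of the curves pass through each of the four points $(\pm1,\pm1)$, and each curve contains two of these points. By Lemma \ref{lem:fibre}, the fibre over each of the four points contains a copy of $\bP^2$. Let $C_1,\dots,C_4$ be lines in these four disjoint planes.

\begin{lemma}\label{lem:parity}
Every line bundle on $\fU$ has even degree on $C_1+C_2+C_3+C_4$.
\end{lemma}

\begin{proof}
The fibres of $\mu$ are equidimensional, so every component of $\cZ_k$ dominates $H_k$. By \eqref{eq:local}, $\cZ_k$ is a prime divisor. The complement of the six $\cZ_k$ is open in $B\times T$, so they generate $\Pic\fU$. By Lemma \ref{lem:fibre}(2), each has degree $\pm1$ on two of the $C_i$ and degree $0$ on the other two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(2)]
Suppose that $\fU$ is open in a smooth additive hypertoric fourfold $\fM'$. Each of the four planes is complete, so it lies in a fibre of $\mu'$. By Lemma \ref{lem:fibre}, it is the toric surface of a triangular chamber. A unimodular configuration of rank two has at most three directions. So in a suitable basis, and after changing signs, each $u'_l$ is $e_1$, $e_2$ or $e_1+e_2$. Every triangle has one side in each direction.

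Apply Lemma \ref{lem:parity} to $\cO(\cZ'_l)$. It shows that each index $l$ occurs as a side of an even number of the four triangles. Two triangles cannot share two indices $l,l'$. Otherwise both would lie over the point $H'_l\cap H'_{l'}$ and have a common vertex, and the two planes would meet. In particular no index occurs in all four triangles. So each direction divides the triangles into two pairs, and the three pairings are different.

We can therefore label the triangles by $(a,b)\in(\Z/2)^2$ so that the complex and real lines of the sides of $(a,b)$ are
\begin{align*}
&v_1=\lambda_a, && v_2=\lambda'_b, && v_1+v_2=\lambda''_{a+b},\\
&s_1=r_a, && s_2=r'_b, && s_1+s_2=r''_{a+b}.
\end{align*}
The three complex lines are concurrent, so $\lambda_a+\lambda'_b=\lambda''_{a+b}$ for all $a,b$. This forces $\lambda_0=\lambda_1$ and $\lambda'_0=\lambda'_1$. Thus all four triangles lie over one point. They are chambers of one simple real arrangement, which contains the six real lines.

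After relabelling, $r_0<r_1$ and $r'_0<r'_1$. No line of the arrangement meets a triangle, except the three lines bounding it. Suppose that $r''_0<r''_1$. The triangle $(1,1)$ has a side on $s_1+s_2=r''_0$, so it lies in $s_1+s_2<r''_1$. Its vertex $(r_1,r'_1)$ gives $r_1+r'_1<r''_1$. The triangle $(0,1)$ has a side on $s_1=r_0$, so it lies in $s_1<r_1$. Its vertex $(r''_1-r'_1,r'_1)$ gives $r''_1<r_1+r'_1$, a contradiction.

If instead $r''_1<r''_0$, the triangle $(0,0)$ gives $r_0+r'_0>r''_1$ and the triangle $(1,0)$ gives $r''_1>r_0+r'_0$ in the same way. This is again a contradiction.
\end{proof}

Allowing singular additive varieties with unimodular $u'$, as in \cite{GMW}, does not change the conclusion. A generic perturbation of $\chi$ gives a crepant resolution, which is an isomorphism over the smooth locus, and $\fU$ would lift to it.

\begin{thebibliography}{GMW}

\bibitem[AAK]{AAK} M.~Abouzaid, D.~Auroux and L.~Katzarkov, \emph{Lagrangian fibrations on blowups of toric varieties and mirror symmetry for hypersurfaces}, Publ. Math. IH\'ES \textbf{123} (2016).

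\bibitem[AH]{AH} K.~Altmann and J.~Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. \textbf{334} (2006).

\bibitem[Arg]{Arg} H.~Arg\"uz, \emph{Equations of mirrors to log Calabi--Yau pairs via the heart of canonical wall structures}, arXiv:2109.08664.

\bibitem[Aur]{Aur} D.~Auroux, \emph{Mirror symmetry and $T$-duality in the complement of an anticanonical divisor}, J. G\"okova Geom. Topol. \textbf{1} (2007).

\bibitem[BD]{BD} R.~Bielawski and A.~Dancer, \emph{The geometry and topology of toric hyperk\"ahler manifolds}, Comm. Anal. Geom. \textbf{8} (2000).

\bibitem[BFN]{BFN} A.~Braverman, M.~Finkelberg and H.~Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. \textbf{22} (2018).

\bibitem[CLL]{CLL} K.~Chan, S.-C.~Lau and N.~C.~Leung, \emph{SYZ mirror symmetry for toric Calabi--Yau manifolds}, J. Differential Geom. \textbf{90} (2012).

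\bibitem[FSZ]{FSZ} B.~Fang, Y.~Sun and P.~Zhou, \emph{Homological mirror symmetry for conic bundle}, arXiv:2605.16040.

\bibitem[Gam]{Gam} B.~Gammage, \emph{Local mirror symmetry via SYZ}, arXiv:2105.12863.

\bibitem[GMW]{GMW} B.~Gammage, M.~McBreen and B.~Webster, \emph{Homological mirror symmetry for hypertoric varieties II}, arXiv:1903.07928.

\bibitem[GS]{GS} M.~Gross and B.~Siebert, \emph{Intrinsic mirror symmetry}, arXiv:1909.07649.

\bibitem[HS]{HS} T.~Hausel and B.~Sturmfels, \emph{Toric hyperk\"ahler varieties}, Doc. Math. \textbf{7} (2002).

\bibitem[KY]{KY} S.~Keel and T.~Y.~Yu, \emph{The Frobenius structure theorem for affine log Calabi--Yau varieties containing a torus}, Ann. of Math. \textbf{198} (2023), arXiv:1908.09861.

\bibitem[LZ]{LZ} S.-C.~Lau and X.~Zheng, \emph{SYZ mirror symmetry for hypertoric varieties}, arXiv:1804.05506.

\bibitem[LS]{LS} Y.~Lekili and E.~Segal, \emph{Equivariant Fukaya categories at singular values}, arXiv:2304.10969.

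\bibitem[SYZ]{SYZ} A.~Strominger, S.-T.~Yau and E.~Zaslow, \emph{Mirror symmetry is $T$-duality}, Nuclear Phys. B \textbf{479} (1996).

\bibitem[Zas]{Zas} T.~Zaslavsky, \emph{Biased graphs. II. The three matroids}, J. Combin. Theory Ser. B \textbf{51} (1991).

\end{thebibliography}
\end{document}
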